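\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\Gamma}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{A K\"ahler group with quartic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich and Tessera proved that there is a non-coherent K\"ahler group, of type $\mathcal F_2$ but not $\mathcal F_3$, whose Dehn function lies between $n^3$ and $n^6$. We give a short self-contained proof, which also shows that the Dehn function is exactly $n^4$. The lower bound comes from Stokes' theorem, and the upper bound from a single rule for rewriting words.
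\end{abstract}

\maketitle

\section{Introduction}

Fundamental groups of compact K\"ahler manifolds are called \textit{K\"ahler groups}. Llosa Isenrich and Tessera \cite{LT} asked which Dehn functions these groups can have. Lattices supply linear, quadratic and exponential examples. The main theorem of \cite{LT} exhibits a different behaviour: a subgroup of a product of three surface groups, introduced by Dimca, Papadima and Suciu \cite{DPS}, has Dehn function between $n^3$ and $n^6$. The purpose of this note is to prove that theorem by simpler means, which turn out to give the sharp exponent.

\begin{theorem}\label{thmMain}
There exists a K\"ahler group $K$ such that
\begin{enumerate}
\item $\delta_K(n)\asymp n^4$, and in particular $n^3\preccurlyeq\delta_K(n)\preccurlyeq n^6$;
\item $K$ is not coherent, that is, it has a finitely generated subgroup which is not finitely presented;
\item $K$ is of type $\mathcal F_2$ but not of type $\mathcal F_3$.
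\end{enumerate}
\end{theorem}

Thus the isoperimetric spectrum of K\"ahler groups contains a point other than $1$ and $2$, which was left open in \cite[Section 7]{LT}.

The cubic bound in \cite{LT} combines a distortion estimate for fibre products of hyperbolic groups, a splitting of $K$ as an amalgam, and Dison's theorem on areas in amalgams \cite{Dis09}. The bound $n^6$ is deduced there from a theorem on area-radius pairs in Dison's thesis \cite{Dis08}. The closest later work known to us is that of Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{ABILM}, who show that the analogous subgroup of a product of three \emph{free} groups has quartic Dehn function. They count non-trivial braids for the lower bound, and push down quadratic fillings from Stallings' group for the upper bound.

We use none of these results. For the lower bound we write down a bounded $2$-form and integrate it over a torus. For the upper bound we sort a word into three blocks, one letter at a time. Everything that we quote is textbook material.

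Several ideas are borrowed. Estimating area by bounded forms or cocycles is a standard method (see \cite{Ger,GLP}), and so is the use of bounded primitives in negative curvature \cite{Gro}. Our particular form was suggested by the braid invariant of \cite{ABILM}, together with Arnold's three-term relation in the cohomology of the pure braid group \cite{Arn}. In the upper bound, the device of changing the factor in which a letter is compensated is taken from \cite{Dis08}, and normal forms made of blocks are used for products of at least four free groups in \cite[Section 3]{ABILM}.

\medskip
\noindent\textbf{Structure.} Section \ref{secDehn} fixes conventions. Section \ref{secGroup} defines $K$, shows that it is K\"ahler, and proves (2) and (3). The two halves of (1) are proved, independently of each other, in Sections \ref{secLower} and \ref{secUpper}. Section \ref{secQuestions} contains two questions.

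\section{Dehn functions}\label{secDehn}

Let $G$ be a group with a given finite presentation. If a word $W$ is trivial in $G$, then $\Area(W)$ is the least number of conjugates of relators and their inverses whose product is freely equal to $W$. The \textit{Dehn function} $\delta_G(n)$ is the largest area of such a word of length at most $n$. We write $f\preccurlyeq g$ if $f(n)\le cg(cn)+c$ for some constant $c$, and $f\asymp g$ if also $g\preccurlyeq f$. Changing the finite presentation changes lengths and areas by at most constant factors and linear terms, so it does not affect Theorem \ref{thmMain}. Hyperbolic groups, and among them closed surface groups of genus at least $2$, have $\delta_G(n)=O(n)$ \cite[III.$\Gamma$.2]{BH}. A group is of \textit{type $\mathcal F_r$} if it has a classifying space with finite $r$-skeleton; type $\mathcal F_2$ means finitely presented. Our commutator is $[g,h]=ghg^{-1}h^{-1}$.

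\begin{lemma}\label{lemDisc}
Let $G=\pi_1X$ for a compact Riemannian manifold $X$, and represent the generators by smooth based loops. There is $c>0$ such that, for every word $W$ which is trivial in $G$, the loop spelled by $W$ bounds a Lipschitz disc of area at most $c\cdot\Area(W)$.
\end{lemma}

\begin{proof}
Fix a Lipschitz disc for each relator. Conjugations and free cancellations are realised by homotopies of area zero.
\end{proof}

\section{Subgroups of direct products of surface groups}\label{secGroup}

Identify $\CC$ with $\RR^2$ and let $E=\CC/\ZZ^2$. Let $f\colon S\to E$ be a double cover branched over the classes of $1/5$ and $1/4$. The only role of these numbers is that no sum of two or three branch points is $0\in E$. The curve $S$ has genus $2$, so $S=\G\backslash\DD$, where $\DD$ is the hyperbolic disc and $\G=\pi_1S$. Lift $f$ to a holomorphic map $z=(x,y)\colon\DD\to\CC$. Then
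\[
z(\gamma p)=z(p)+\phi(\gamma)\qquad(\gamma\in\G,\ p\in\DD)
\]
for a homomorphism $\phi\colon\G\to\ZZ^2$. It is onto, because a branched double cover cannot factor through a non-trivial unbranched cover of $E$. Fix $a,b\in\G$ with $\phi(a)=(1,0)$ and $\phi(b)=(0,1)$. For $r=2,3$ put
\[
K_r=\Big\{(\gamma_1,\dots,\gamma_r)\in\G^r \Bigm| \sum\phi(\gamma_i)=0\Big\},\qquad
X_r=\Big\{(p_1,\dots,p_r)\in S^r \Bigm| \sum f(p_i)=0\Big\}.
\]
Our group is $K=K_3$, and we write $X=X_3$.

The next proposition is known; see \cite{DPS} and \cite{NP}. We include the argument, which in essence goes back to Lefschetz.

\begin{proposition}\label{propGroup}
The variety $X$ is a smooth connected projective surface, and the inclusion $X\subset S^3$ identifies $\pi_1X$ with $K$. The group $K_2$ is finitely generated. For $r=2,3$ the group $K_r$ is not of type $\mathcal F_r$.
\end{proposition}

\begin{proof}
The aspherical manifold $Y=K_r\backslash\DD^r$ is the pull-back of $\CC\to E$ under the map $\sum f(p_i)\colon S^r\to E$. Hence $h=\sum z(p_i)\colon Y\to\CC$ is proper, and $h^{-1}(0)$ is a copy of $X_r$.

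A point is critical for $h$ exactly when all its coordinates lie over ramification points of $f$. There are infinitely many such points in $Y$. Near each of them $h=c+t_1^2+\dots+t_r^2$ in suitable coordinates, and $c\neq0$ by the choice of branch points. Thus $X_r$ is smooth, and by Ehresmann's theorem $\{|h|\le\epsilon\}$ is the product of $X_r$ with a disc for small $\epsilon>0$. Outside $X_r$ the proper function $|h|^2$ has the same critical points as $h$. They are non-degenerate of index $r$, because
\[
|h|^2=|c|^2+2\,\mathrm{Re}\big(\bar c\,(t_1^2+\dots+t_r^2)\big)+O(|t|^4).
\]
By Morse theory \cite[\S3]{Mil}, $Y$ is obtained from $X_r$, up to homotopy, by attaching one $r$-cell for each of them.

It follows that $X_r$ is connected, that $\pi_1X_2\to K_2$ is onto, and that $\pi_1X_3\to K_3$ is an isomorphism. In the exact sequence
\[
H_r(Y)\longrightarrow H_r(Y,X_r)\longrightarrow H_{r-1}(X_r)
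\]
the middle term has infinite rank, while the last is finitely generated. So $H_r(K_r)=H_r(Y)$ is not finitely generated, and $K_r$ is not of type $\mathcal F_r$.
\end{proof}

\section{A lower bound}\label{secLower}

\begin{theorem}\label{thmLower}
The Dehn function of $K$ satisfies $\delta_K(n)\succcurlyeq n^4$.
\end{theorem}

Let $g=[a^n,b^n]$. We will show that it takes area of order $n^4$ to commute $(g,1,1)$ with $(1,g,1)$. Note that $g\ne1$, since abelian subgroups of $\G$ are cyclic. Hence $C=\gen g\backslash\DD$ is a hyperbolic cylinder. We denote the supremum norm of a differential form by $\|\cdot\|$.

\begin{lemma}\label{lemPrimitive}
Every bounded smooth $2$-form $\omega$ on $C$ has a smooth primitive of norm at most $\|\omega\|$.
\end{lemma}

\begin{proof}
In coordinates around the closed geodesic, the metric is $d\rho^2+\cosh^2\!\rho\,dt^2$. Write $\omega=F(\rho,t)\cosh\rho\;d\rho\wedge dt$, so that $|F|\le\|\omega\|$. The primitive $\big(\int_0^\rho F(s,t)\cosh s\,ds\big)\,dt$ has pointwise norm at most $\|\omega\|\tanh|\rho|$.
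\end{proof}

Since $\phi(g)=0$, the functions $x,y$ descend to $C$. The forms $dx,dy$ are pulled back from the compact surface $S$, so their norms are bounded by a constant $M$ independent of $n$. Three applications of Lemma \ref{lemPrimitive} give $1$-forms $\theta,\xi,\eta$ on $C$ with
\[
d\theta=dx\wedge dy,\qquad d\xi=\theta\wedge dx,\qquad d\eta=\theta\wedge dy,
\]
where $\|\theta\|\le M^2$ and $\|\xi\|,\|\eta\|\le M^3$. Put $\lambda=x\,dy$. Then $\tau=\lambda-\theta$ is closed.

To find the period of $\tau$, fix smooth loops in $S$ representing $a$ and $b$. The word $[a^n,b^n]$ lifts to a loop $\gamma$ of length $O(n)$ going once around $C$. Its image under $z$ is a curvilinear square whose opposite sides differ by the translations $(n,0)$ and $(0,n)$. Hence $\int_\gamma x\,dy=n^2$, and
\begin{equation}\label{eqPeriod}
P:=\int_\gamma\tau=n^2+O(n).
\end{equation}

A subscript $i\in\ZZ/3$ will denote pull-back from the $i$-th factor of $C^3$. By Proposition \ref{propGroup},
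\[
X'=\{z_1+z_2+z_3=0\}\subset C^3
\]
is the covering space of $X$ with fundamental group $\gen g^3\le K$. We give $X$ and $X'$ the metrics induced by the product of the hyperbolic metrics. On $X'$ consider
\[
\Omega=\sum_i\big(\theta_i\wedge\theta_{i+1}+\xi_i\wedge dy_{i-1}+\eta_i\wedge dx_{i+1}\big).
\]
This form satisfies $\|\Omega\|\le9M^4$ for all $n$. Nevertheless its cohomology class is large.

\begin{lemma}\label{lemForm}
On $X'$ the form $\Omega$ differs from $\sum_i\tau_i\wedge\tau_{i+1}$ by an exact form.
\end{lemma}

\begin{proof}
Put $\mu_i=y_{i-1}\,dx_i+x_{i+1}\,dy_i$. The forms $\lambda_i$ and $\mu_i$ are pulled back from the vector space $A=\{z_1+z_2+z_3=0\}\subset\CC^3$. On $A$ we have
\begin{equation}\label{eqKey}
\begin{split}
\lambda_{i+1}-\lambda_{i-1}+\mu_i&=x_{i+1}(dy_{i+1}+dy_i)-x_{i-1}\,dy_{i-1}+y_{i-1}\,dx_i\\
&=x_i\,dy_{i-1}+y_{i-1}\,dx_i=d(x_iy_{i-1}).
\end{split}
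\end{equation}
Adding $d\sum_i(y_{i-1}\xi_i+x_{i+1}\eta_i)$ to $\Omega$ gives $\sum_i\theta_i\wedge(\theta_{i+1}+\mu_i)$. After substituting $\theta_i=\lambda_i-\tau_i$, this becomes
\[
\sum_i\tau_i\wedge\tau_{i+1}\;-\;\sum_i\tau_i\wedge(\lambda_{i+1}-\lambda_{i-1}+\mu_i)\;+\;\sum_i\lambda_i\wedge(\lambda_{i+1}+\mu_i).
\]
The second sum is exact by \eqref{eqKey}, since $\tau_i$ is closed. The third sum is pulled back from $A$, where its differential is
\[
\sum_i dx_i\wedge dy_i\wedge\mu_i-\sum_i\lambda_i\wedge d(\lambda_{i+1}-\lambda_{i-1}+\mu_i).
\]
This vanishes by the definition of $\mu_i$ and by \eqref{eqKey}. Closed $2$-forms on a vector space are exact, so the third sum is exact too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLower}]
Choose a finite generating set of $K$ containing the four triples in the words
\[
U=\big[(a,a^{-1},1)^n,(b,1,b^{-1})^n\big],\qquad V=\big[(a^{-1},a,1)^n,(1,b,b^{-1})^n\big].
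\]
These words represent $(g,1,1)$ and $(1,g,1)$. So the word $[U,V]$, of length $16n$, is trivial in $K$. By Lemma \ref{lemDisc} it bounds a disc in $X$ of area at most $c\,\delta_K(16n)$. Gluing opposite sides turns this disc into a torus $T\to X$, which lifts to $X'$.

On the two circles of $T$, the closed forms $\tau_1,\tau_2,\tau_3$ have periods $(P,0)$, $(0,P)$ and $(0,0)$. The integral of a product of two closed $1$-forms over a torus is the determinant of their periods. Thus \eqref{eqPeriod}, Lemma \ref{lemForm} and Stokes' theorem give
\[
n^4+O(n^3)=P^2=\Big|\int_T\sum_i\tau_i\wedge\tau_{i+1}\Big|=\Big|\int_T\Omega\Big|\le 9M^4c\,\delta_K(16n).\qedhere
\]
\end{proof}

\section{An upper bound}\label{secUpper}

\begin{theorem}\label{thmUpper}
The Dehn function of $K$ satisfies $\delta_K(n)\preccurlyeq n^4$.
\end{theorem}

We will sort words into three blocks, one for each of the subgroups
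\begin{gather*}
L_1=K\cap(\G\times\gen b\times\gen a),\qquad L_2=K\cap(\gen a\times\G\times\gen b),\\
L_3=K\cap(\gen a\times\gen b\times\G).
\end{gather*}
Projection to the $i$-th coordinate is an isomorphism $L_i\to\G$.

\begin{lemma}\label{lemNormal}
Every $g\in K$ factors uniquely as $g_1g_2g_3$, where $g_i\in L_i$ and $g_1,g_2$ have trivial third coordinate. If $g$ has length at most $n$ in $K$, then $g_i$ has length $O(n)$ in $L_i$.
\end{lemma}

\begin{proof}
The third coordinate of $g$ determines $g_3$. Write $gg_3^{-1}=(s,t,1)$ and $\phi(s)=(k,l)$. The only solution is then $g_1=(sa^{-k},b^{-l},1)$ and $g_2=(a^k,b^lt,1)$. All coordinates of $g_1,g_2,g_3$ have length $O(n)$ in $\G$.
\end{proof}

Put
\[
u=(a,1,a^{-1})\in L_1\cap L_3,\qquad v=(a,a^{-1},1)\in L_2,\qquad w=(1,b,b^{-1})\in L_2\cap L_3.
\]
Multiplying generators by powers of $u$, we see that $L_1$ is generated by $u$ and finitely many elements $p=(s,b^j,1)$. Likewise $L_2$ is generated by $w$ and finitely many elements $r=(a^j,s,1)$. By Lemma \ref{lemNormal}, these elements $p$ and $r$, together with a finite generating set of $L_3$, generate $K$. We take all three lists closed under inversion and call their members \textit{basic letters}.

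The computations below involve finitely many further elements of $K$ and finitely many identities between them, all independent of $n$. We add these, as well as finite presentations of the $L_i$, to a finite presentation of $K$. All exponents and word lengths will be $O(n)$, and $U\sim_dV$ will mean that $UV^{-1}$ is trivial in $K$ with area $O(n^d)$. For example, if a letter $\ell$ is the product of commuting letters $\ell'$ and $\ell''$, then $\ell^k\sim_2(\ell')^k(\ell'')^k$.

Here is the rewriting rule. For $p=(s,b^j,1)\in K$ we write $\bar p=(s,1,b^j)$, so that $p=\bar pw^j$.

\begin{lemma}\label{lemSwap}
Let $p=(s,b^j,1)$ and $\hat u=(a,1,t)$ be fixed elements of $K$. Then
\[
\hat u^k\,p\,\hat u^{-k}\sim_2 v^k\,\bar p\,v^{-k}\,w^j.
\]
\end{lemma}

\begin{proof}
With $a'=b^{-j}ab^j$, put
\[
c=(1,a,t),\qquad c'=(1,a',t),\qquad v'=(a,(a')^{-1},1).
\]
Then $\hat u=vc=v'c'$, and in both products the factors commute. Moreover $cp=pc'$ and $w^jv'=vw^j$. Therefore
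\[
\hat u^kp\,\hat u^{-k}\sim_2 v^kc^k\,p\,(c')^{-k}(v')^{-k}\sim_1 v^k\,\bar pw^j\,(v')^{-k}\sim_1 v^k\,\bar p\,v^{-k}w^j.\qedhere
\]
\end{proof}

The right-hand side does not depend on $t$. This lets us move $p$ across a whole block.

\begin{lemma}\label{lemSlide}
Let $p=(s,b^j,1)$ and $r=(a^{j'},s',1)$ be fixed elements of $K$, and let $W$ be a word of length $O(n)$. In each case below the assertion holds for some $k=O(n)$:
\begin{enumerate}
\item if $W$ is a word in the generators of $L_3$, then $WpW^{-1}\sim_3u^kpu^{-k}$;
\item if $W$ is a word in the generators of $L_2$, then $W\bar pW^{-1}\sim_3v^k\bar pv^{-k}$;
\item if $W$ is a word in the generators of $L_3$, then $WrW^{-1}\sim_3w^krw^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write a letter of $W$ as $\ell=u^ih$, where $h\in L_3$ has trivial first coordinate. Then $h$ commutes with $p$, and $\hat u=huh^{-1}$ has the form $(a,1,t)$. Lemma \ref{lemSwap}, applied to $\hat u$ and to $u$, gives
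\[
h\,(u^kpu^{-k})\,h^{-1}\sim_1\hat u^kp\,\hat u^{-k}\sim_2u^kpu^{-k}.
\]
Hence $\ell\,(u^kpu^{-k})\,\ell^{-1}\sim_2u^{k+i}pu^{-k-i}$. Apply this once for each of the $O(n)$ letters of $W$, starting from the last letter and $k=0$.

Assertion (2) is (1) with the second and third factors exchanged. Assertion (3) is (1) with the first two factors exchanged and with the roles of $a$ and $b$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUpper}]
Call $W_1W_2W_3$ \textit{normal} if each $W_i$ is a word in the generators of $L_i$, and $W_1,W_2$ represent elements with trivial third coordinate. We claim that a normal word of length $O(n)$, followed by a basic letter, is $\sim_3$-equivalent to a normal word of length $O(n)$.

A generator of $L_3$ is simply appended to $W_3$. For a letter $r$, Lemma \ref{lemSlide}(3) gives
\[
W_1W_2W_3\,r\sim_3W_1\cdot(W_2\,w^krw^{-k})\cdot W_3.
\]
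For a letter $p=(s,b^j,1)$ there are $k,m=O(n)$ such that
\begin{align*}
W_1W_2W_3\,p&\sim_3W_1W_2\,u^kpu^{-k}\,W_3&&\text{by Lemma \ref{lemSlide}(1)}\\
&\sim_2W_1W_2\,v^k\bar pv^{-k}\,w^jW_3&&\text{by Lemma \ref{lemSwap}}\\
&\sim_3W_1\,v^m\bar pv^{-m}\,W_2\,w^jW_3&&\text{by Lemma \ref{lemSlide}(2) for $W_2v^k$}\\
&\sim_2(W_1\,u^mpu^{-m})\cdot(w^{-j}W_2w^j)\cdot W_3&&\text{by Lemma \ref{lemSwap}.}
\end{align*}
In both cases the last word is normal, which proves the claim.

Any word can be rewritten in basic letters at linear cost. So consider a word $\ell_1\cdots\ell_n$ in basic letters which is trivial in $K$. Let $N_i$ be a shortest normal word for $\ell_1\cdots\ell_i$. By Lemma \ref{lemNormal} it has length $O(n)$, uniformly in $i$. By the claim, $N_{i-1}\ell_i\sim_3N_i'$ for a normal word $N_i'$ of length $O(n)$. The uniqueness in Lemma \ref{lemNormal} shows that corresponding blocks of $N_i'$ and $N_i$ represent the same elements of the surface groups $L_1,L_2,L_3$. Hence $N_i'\sim_1N_i$, and so $N_{i-1}\ell_i\sim_3N_i$. Since $N_0$ and $N_n$ are empty, these $n$ steps give $\Area(\ell_1\cdots\ell_n)=O(n^4)$.
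\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Proposition \ref{propGroup}, $K$ is the fundamental group of a smooth projective surface. It is therefore K\"ahler and of type $\mathcal F_2$. The same proposition shows that $K$ is not of type $\mathcal F_3$, and that its subgroup $K_2\times\{1\}$ is finitely generated but not finitely presented. Theorems \ref{thmLower} and \ref{thmUpper} give $\delta_K(n)\asymp n^4$.
\end{proof}

\section{Questions}\label{secQuestions}

The bounds of \cite{LT} allowed for $K$ to have cubic Dehn function. As it does not, one may ask the following.

\begin{question}
Is there a K\"ahler group $G$ with $\delta_G(n)\asymp n^3$?
\end{question}

Lemma \ref{lemPrimitive} can be iterated as often as one likes, whereas $\Omega$ uses only two rounds of primitives.

\begin{question}
Replace $E$ by a complex torus of higher dimension. Do further iterated primitives detect K\"ahler groups whose Dehn functions are polynomially bounded but grow faster than $n^4$?
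\end{question}

\end{document}
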